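\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\hh}{\widehat h}
\newcommand{\cH}{\mathcal H}
\newcommand{\coH}{\widehat{\mathcal H}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\lip}{lip}

\begin{document}
\title[Metric quasiconformality without doubling]{Metric quasiconformality without doubling:\\ the sharp distortion inequality}
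\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f\colon X\to Y$ be a homeomorphism between separable metric measure spaces. Suppose that, off a suitable exceptional set, the dilatation $h_f$ is finite, the measure on $X$ has finite upper $Q$-density, and the measure on $Y$ has positive lower $Q$-density. We prove the distortion inequality $g_f^Q\le R\,\Phi_Q(h_f)J_f$, where $R$ is the ratio of the two densities and $\Phi_Q(h)=\min_{t\ge0}(h+t)^Q/(1+t)$. The value $\Phi_Q(h)$ is optimal for all $Q>1$ and $h\ge1$. This removes the doubling hypothesis from a theorem of Lahti and Zhou, and lowers the power of $h_f$ in it from $Q$ to $Q-1$. In Ahlfors regular spaces, the integrability exponent of $h_f$ needed for $f\in N^{1,p}_{\loc}$ drops from $pQ/(Q-p)$ to $p(Q-1)/(Q-p)$, which is sharp already in Euclidean spaces.
\end{abstract}

\maketitle

\section{Introduction}

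Let $(X,d,\mu)$ and $(Y,d_Y,\nu)$ be separable metric spaces with locally finite measures, and let $f\colon X\to Y$ be a homeomorphism. For $x\in X$ and $r>0$ put
\begin{align*}
L_f(x,r)&:=\sup\{d_Y(f(y),f(x))\colon d(y,x)\le r\},\\
l_f(x,r)&:=\inf\{d_Y(f(y),f(x))\colon d(y,x)\ge r\},
\end{align*}
and
\[
H_f(x):=\limsup_{r\to0}\frac{L_f(x,r)}{l_f(x,r)},\qquad
h_f(x):=\liminf_{r\to0}\frac{L_f(x,r)}{l_f(x,r)}.
\]
The \emph{metric definition} of quasiconformality asks that $H_f$ be bounded. In $Q$-dimensional spaces there is also the \emph{analytic definition}, which asks that $f\in N^{1,Q}_{\loc}(X;Y)$ and $g_f^Q\le KJ_f$, and the \emph{geometric definition}, which asks that $f$ change the $Q$-modulus of curve families by a bounded factor. The notation is explained in Section \ref{sec:def}.

Since Gehring \cite{Ge}, much work has gone into deriving the last two properties from weak forms of the first. In $\R^n$, Heinonen--Koskela \cite{HK1} replaced $H_f$ by $h_f$, Kallunki--Koskela \cite{KaKo} combined this with exceptional sets, and Ntalampekos \cite{Nt} replaced balls by sets of bounded eccentricity. The theory in Ahlfors $Q$-regular spaces began with Heinonen--Koskela \cite{HK2}, and Balogh--Koskela--Rogovin \cite{BKR} obtained Sobolev regularity there without a Poincar\'e inequality. Williams \cite[Corollary 1.3]{Wi} proved that $f\in N^{1,p}_{\loc}$ if $h_f$ is finite off a set of $\sigma$-finite $\cH^{Q-p}$-measure and $h_f\in L^{pQ/(Q-p)}_{\loc}$; see Lahti \cite{La} for a variant.

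Lahti and Zhou \cite[Theorem 1.1]{LZ} replaced Ahlfors regularity by pointwise density conditions, assuming that $\mu$ is dominated by a doubling measure of finite upper density. Their hypotheses and their modulus inequality are expressed through $Rh_f^Q$, where $R$ bounds a ratio of densities. Their earlier paper \cite{LZ1}, on the case $p=1$, uses the same quantity and other doubling assumptions.

Two questions remain. The first is whether any doubling is needed. The second is whether $Q$ is the right power of $h_f$. A linear map of $\R^n$ satisfies $|Df|^n\le h_f^{n-1}J_f$, and Koskela--Rogovin \cite{KoRo} showed that in $\R^n$ local integrability of the dilatation is enough for absolute continuity on almost all lines. In a metric space, however, there is no differential to work with.

We answer both questions and find the optimal constant. It is given, for $Q>1$ and $h\ge1$, by
\[
\Phi_Q(h):=\min_{t\ge0}\frac{(h+t)^Q}{1+t}=
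\begin{cases}
h^Q&\text{if }h\le Q,\\[2pt]
\dfrac{Q^Q}{(Q-1)^{Q-1}}\,(h-1)^{Q-1}&\text{if }h\ge Q.
\end{cases}
\]
This function is strictly increasing in $h$, and
\begin{equation}\label{eq:Phi}
h^{Q-1}\le\Phi_Q(h)\le\min\{h^Q,\ eQh^{Q-1}\}.
\end{equation}
We use a symmetric variant $\hh_f$ of $h_f$, see Definition \ref{def:scale}. It is a Borel function with
\begin{equation}\label{eq:hhat}
1\le\hh_f\le\max\{1,h_f\}\qquad\text{and}\qquad \hh_{f^{-1}}\circ f=\hh_f .
\end{equation}
Thus every hypothesis on $\hh_f$ below follows from the same hypothesis on $\max\{1,h_f\}$.

\begin{theorem}\label{thm:main}
Let $f\colon X\to Y$ be a homeomorphism, let $1\le p<\infty$, and let $E\subset X$ be $\mu$-measurable.
\begin{itemize}
\item[(1)] Suppose that $Q(\cdot)\colon X\setminus E\to(1,\infty)$ is $\mu$-measurable, and that at every $x\in X\setminus E$ we have $Q(x)\ge p$, $\hh_f(x)<\infty$,
\[
\overline\theta(x):=\limsup_{r\to0}\frac{\mu(B(x,r))}{r^{Q(x)}}<\infty,
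\qquad
\underline\theta(x):=\liminf_{r\to0}\frac{\nu(B(f(x),r))}{r^{Q(x)}}>0.
\]
Put $R(x):=\overline\theta(x)/\underline\theta(x)\in[0,\infty)$.
\item[(2)] Suppose that $\cH^1(f(\gamma\cap E))=0$ for $p$-a.e.\ curve $\gamma$. This holds if $E$ has, apart from countably many points, $\sigma$-finite codimension $p$ measure $\coH^p$.
\end{itemize}
Then the function
\begin{equation}\label{eq:g}
g(x):=\big(R(x)\,\Phi_{Q(x)}(\hh_f(x))\,J_f(x)\big)^{1/Q(x)},\qquad x\in X\setminus E,
\end{equation}
extended by zero to $E$, is a $p$-weak upper gradient of $f$.

Suppose in addition that $Q(\cdot)$ equals a constant $Q\ge p$ almost everywhere, and that $K:=\Vert R\,\Phi_Q(\hh_f)\Vert_{L^{p/(Q-p)}(X\setminus E)}<\infty$, where the exponent is $\infty$ if $p=Q$. Then $f\in N^{1,p}_{\loc}(X;Y)$, and every curve family $\Gamma$ in $X$ satisfies
\begin{equation}\label{eq:mod}
\Mod_p(\Gamma)^{Q/p}\le K\Mod_Q(f(\Gamma)).
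\end{equation}
\end{theorem}

The following corollary has the form of \cite[Theorem 1.1]{LZ}.

\begin{corollary}\label{cor:Dp}
Assume {\rm(1)} and {\rm(2)}, let $\mu(X)$ and $\nu(Y)$ be finite, and let $q\ge p$. Suppose that one of the following holds:
\begin{itemize}
\item[(3a)] $Q(\cdot)>q$ a.e., and $\frac{Q(\cdot)-q}{Q(\cdot)}\big(R\,\hh_f^{\,Q(\cdot)-1}\big)^{q/(Q(\cdot)-q)}\in L^1(X\setminus E)$;
\item[(3b)] $Q(\cdot)\ge q$ a.e., and $\big(R\,\hh_f^{\,Q(\cdot)-1}\big)^{1/Q(\cdot)}\in L^\infty(X\setminus E)$.
\end{itemize}
Then $f\in D^p(X;Y)$. If $X$ is an open subset of a proper space with a doubling measure and a $(1,p)$-Poincar\'e inequality, then $f\in D^q(X;Y)$.
\end{corollary}

To recover the theorem of Lahti and Zhou, take for $X$ and $Y$ their open sets $\Omega$ and $f(\Omega)$. The doubling majorant is no longer needed, $h_f^{Q}$ is replaced by $h_f^{Q-1}$ in the integrability condition, and the modulus inequality now holds for all $p\le Q$, with $\Phi_Q(h_f)$ in place of $h_f^Q$. In particular, weights on Ahlfors regular spaces need not be dominated by doubling weights. The finiteness of $h_f$ off $E$ is not an additional hypothesis. It is not listed in the arXiv statement of \cite[Theorem 1.1]{LZ}, but it is used in the proof \cite[Proposition 5.2]{LZ}. It cannot be omitted, as the map $(x_1,x_2)\mapsto(x_1+c(x_1),x_2)$ shows, where $c$ is the Cantor function.

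No value of $\Phi_Q$ can be lowered.

\begin{theorem}\label{thm:sharp}
Let $Q>1$ and $H\ge1$. There is a homeomorphism $f$ between compact spaces, with $h_f\le H$ everywhere, such that for all $1\le p\le Q$ condition {\rm(1)} holds with $E=\emptyset$ and $Q(\cdot)\equiv Q$,
\[
g_f^Q=R\,\Phi_Q(H)J_f=1\quad\text{a.e.},
\]
and \eqref{eq:mod} is an equality for a family of positive and finite modulus. For any $\eps>0$, the spaces can be taken Ahlfors $Q$-regular if instead of these equalities we ask that $g_f=1$ and $R\,\Phi_Q(H)J_f\le1+\eps$ a.e.
\end{theorem}

So the constant $H^Q$ of \cite{LZ} is optimal exactly when $H\le Q$. This concerns $h_f$; we do not determine the best constant under the stronger assumption $H_f\le H$.

To our knowledge, the smaller power is new also in Ahlfors regular spaces, where it improves the exponent of Williams.

\begin{corollary}\label{cor:regular}
Let $f\colon X\to Y$ be a homeomorphism between locally Ahlfors $Q$-regular spaces, and let $1\le p<Q$. If $h_f<\infty$ off a set of $\sigma$-finite $\cH^{Q-p}$-measure and $h_f\in L^{p(Q-1)/(Q-p)}_{\loc}(X)$, then $f\in N^{1,p}_{\loc}(X;Y)$.
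\end{corollary}

For $p=1$ the condition is $h_f\in L^1_{\loc}$, as in $\R^n$. When the density bounds are two-sided we obtain the whole geometric definition. For estimates of this kind in Ahlfors regular spaces, see \cite{Wi} and \cite[Section 6]{GW}.

\begin{corollary}\label{cor:two}
Let $Q>1$ and $H\ge1$. Suppose that at every point the upper and lower $Q$-densities of $\mu$ and of $\nu$ lie in $[a,b]\subset(0,\infty)$, and that $\min\{h_f(x),h_{f^{-1}}(f(x))\}\le H$ for all $x\in X$. Then with $K=(b/a)\Phi_Q(H)$, every curve family $\Gamma$ satisfies
\[
K^{-1}\Mod_Q(\Gamma)\le\Mod_Q(f(\Gamma))\le K\Mod_Q(\Gamma).
\]
\end{corollary}

As in \cite{Wi} and \cite{LZ}, we first prove a Lusin property on almost every curve and then estimate the gradient. Each step needs a new argument. The first uses approximate upper gradients and weak compactness, as in \cite{BKR}. Earlier proofs used doubling to select balls and to control the overlap of their enlargements. We instead sort the balls by the dyadic size of their stretch factor, and require disjointness in $X$ only within each class. Overlaps between classes then contribute a geometric series.

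In the second step, the proof in \cite{LZ} bounds the preimage $V$ of $B(f(x),l_f(x,r))$ by the whole ball $B(x,r)$. But a curve that is stretched at nearly the rate $g_f(x)$ stays in $V$ only for a time of order $r/h_f(x)$. So $V$ fills a portion of order $1/h_f(x)$ of the ball, which saves one power of $h_f$. A theorem of Koml\'os lets us pass from single curves to the measure $\mu$.

Section \ref{sec:def} fixes notation, and Section \ref{sec:E} treats the exceptional set. Section \ref{sec:prelim} contains the covering lemma and a lemma on curves. The positive results are proved in Section \ref{sec:proofs}. In Section \ref{sec:ex} we prove Theorem \ref{thm:sharp}, and show that the integrability conditions and the restriction $Q(x)\ge p$ are sharp.

\section{Definitions and notation}\label{sec:def}

Throughout, $X$ and $Y$ are separable metric spaces, $\mu$ and $\nu$ are locally finite Borel regular outer measures on them, and $f\colon X\to Y$ is a homeomorphism. Both spaces are then countable unions of open sets of finite measure, so the measure of a Borel set is the infimum of the measures of its open supersets. Open and closed balls are written $B(x,r)$ and $\overline B(x,r)$. A space is Ahlfors $Q$-regular if balls of radius $r$ up to its diameter have measure comparable to $r^Q$. It is locally Ahlfors $Q$-regular if this holds for small balls near each point.

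We write $|F|$ for the Lebesgue measure of $F\subset\R$. The Hausdorff measure $\cH^1$ has the same null sets as the content $\cH^1_\infty$. The Jacobian $J_f$ is a finite Borel representative of the density, with respect to $\mu$, of the absolutely continuous part of the measure $A\mapsto\nu(f(A))$. In the setting of \cite{LZ} it agrees a.e.\ with the volume derivative. For Borel functions $\rho\ge0$,
\begin{equation}\label{eq:J}
\int_X(\rho\circ f)J_f\,d\mu\le\int_Y\rho\,d\nu .
\end{equation}
We also use
\[
\lip_f(x):=\liminf_{r\to0}\frac1r\sup_{y\in B(x,r)}d_Y(f(y),f(x)).
\]
The supremum here, like the measure of $B(x,r)$, is lower semicontinuous in $x$ and left continuous in $r$. Hence $\lip_f$ is Borel, and $R$ is Borel on any Borel set on which $Q(\cdot)$ is.

\begin{definition}\label{def:scale}
A \emph{scale} of $f$ at $x$ is a quadruple $(r',r,l,L)$ with $0<r'\le r$ and $0<l\le L$ such that
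\[
f(B(x,r'))\subset B(f(x),L)\qquad\text{and}\qquad B(f(x),l)\subset f(B(x,r)).
\]
Its \emph{size} is $\max\{r,L\}$ and its \emph{distortion} is $rL/(r'l)$. We let $\hh_f(x)$ be the limit, as $\delta\to0$, of the infimum of the distortions of all scales at $x$ of size less than $\delta$.
\end{definition}

\begin{lemma}
The function $\hh_f$ is Borel and satisfies \eqref{eq:hhat}.
\end{lemma}
\begin{proof}
Let $(r',r,l,L)$ be a scale at $x$. For small $\eps>0$, the quadruple $(r'-\eps,r+\eps,l-\eps,L+\eps)$ is a scale at all points near $x$. So the infimum for fixed $\delta$ is upper semicontinuous, and $\hh_f$ is Borel. Also $(l,L,r',r)$ is a scale of $f^{-1}$ at $f(x)$ with the same size and distortion, which gives the symmetry.

Clearly $\hh_f\ge1$. If $H>\max\{1,h_f(x)\}$, then $L_f(x,r)<Hl_f(x,r)$ for some arbitrarily small $r$. For $L$ slightly larger than $L_f(x,r)$, the quadruple $(r,r,L/H,L)$ is then a scale of distortion $H$. Thus $\hh_f(x)\le H$.
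\end{proof}

A \emph{curve} is a nonconstant rectifiable path $\gamma\colon[0,\ell_\gamma]\to X$ parametrized by arc length. Its image is also denoted by $\gamma$. For $a\in[0,\ell_\gamma]$ and $0<r\le\ell_\gamma$, the interval $I(a,r):=(a-r,a+r)\cap[0,\ell_\gamma]$ satisfies
\begin{equation}\label{eq:I}
|I(a,r)|\ge r\qquad\text{and}\qquad\gamma(I(a,r))\subset B(\gamma(a),r).
\end{equation}
By Besicovitch's theorem on the line, any family $\{I(a,r_a)\}_{a\in T}$ has a countable subfamily that covers $T$ with overlap at most an absolute constant $N_0$.

The modulus $\Mod_p(\Gamma)$ is the infimum of $\int\rho^p\,d\mu$ over the \emph{admissible} functions, that is, Borel functions $\rho\ge0$ with $\int_\gamma\rho\,ds\ge1$ for all $\gamma\in\Gamma$. Nonrectifiable paths, which may occur in $f(\Gamma)$, are disregarded. ``For $p$-a.e.\ curve'' means outside a family of $p$-modulus zero. A $\mu$-measurable $g\ge0$ is a \emph{$p$-weak upper gradient} of $f$ if
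\[
d_Y(f(\gamma(0)),f(\gamma(\ell_\gamma)))\le\int_\gamma g\,ds\quad\text{for $p$-a.e.\ curve }\gamma .
\]
We write $f\in D^p(X;Y)$ if there is such a $g$ in $L^p(X)$. As $f$ is continuous, $f\in N^{1,p}_{\loc}(X;Y)$ means that there is one in $L^p_{\loc}(X)$. The a.e.\ smallest one is then denoted by $g_f$.

We use the following standard facts, see \cite[Chapters 5 and 6]{HKST} and \cite{Wi12}.
\begin{itemize}
\item[(F1)] Modulus is countably subadditive. We have $\Mod_p(\Gamma)=0$ if and only if some Borel $0\le\rho\in L^p(X)$ has infinite integral over each curve of $\Gamma$. In particular, if $\mu(N)=0$ then $|\gamma^{-1}(N)|=0$ for $p$-a.e.\ $\gamma$. Passing to $\rho\chi_{\{\rho>1\}}$ shows that ``$q$-a.e.'' implies ``$p$-a.e.'' when $p\le q$.
\item[(F2)] (Fuglede) If $g_n\to g$ in $L^p(X)$, then for some subsequence $\int_\gamma|g_n-g|\,ds\to0$ for $p$-a.e.\ $\gamma$.
\item[(F3)] If $g\in L^p_{\loc}(X)$ is a $p$-weak upper gradient of $f$, then for $p$-a.e.\ $\gamma$ the path $f\circ\gamma$ is absolutely continuous, with speed at most $g\circ\gamma$ a.e.
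\end{itemize}

\begin{lemma}\label{lem:weak}
Let $1<p<\infty$, and let $g_n\ge0$ be Borel functions that form a bounded sequence in $L^p(X)$. Then $\liminf_n\int_\gamma g_n\,ds<\infty$ for $p$-a.e.\ $\gamma$. If $\mu(\{g_n>0\})\to0$, this lower limit is zero for $p$-a.e.\ $\gamma$.
\end{lemma}
\begin{proof}
A subsequence converges weakly to some $g\in L^p(X)$. In the second case $g=0$, by H\"older's inequality. By Mazur's lemma, suitable convex combinations of the tails converge to $g$ in norm. Then (F2) gives $\liminf_n\int_\gamma g_n\,ds\le\int_\gamma g\,ds$ for $p$-a.e.\ $\gamma$, and (F1) finishes the proof.
\end{proof}

\section{The exceptional set $E$}\label{sec:E}

Here we check the sufficient condition stated in (2).

\begin{definition}
The \emph{codimension $p$ measure} of $A\subset X$ is
\[
\coH^p(A):=\lim_{\delta\to0}\ \inf\Big\{\sum_i\frac{\mu(B(x_i,2r_i))}{r_i^p}\colon A\subset\bigcup_iB(x_i,r_i),\ r_i\le\delta\Big\},
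\]
where the covers are at most countable.
\end{definition}

This is a metric outer measure, so Borel sets are measurable for it. If $\mu\le\widetilde\mu$ with $\widetilde\mu$ doubling, then $\coH^p$ is at most a constant times the codimension $p$ measure of \cite{LZ}, which is built from $\widetilde\mu$. In a locally Ahlfors $Q$-regular space with $Q>p$, it is locally comparable to $\cH^{Q-p}$.

The next proposition adapts \cite[Lemma 3.5]{BKR}, \cite[Lemma 5.2]{LZ1} and \cite[Proposition 3.7]{LZ} to our setting.

\begin{proposition}\label{prop:E}
Let $1\le p<\infty$. If $E$ is the union of a countable set and a set of $\sigma$-finite $\coH^p$-measure, then $\cH^1(f(\gamma\cap E))=0$ for $p$-a.e.\ $\gamma$.
\end{proposition}
\begin{proof}
By subadditivity we may assume that $M:=\coH^p(E)+1<\infty$.

Let $p>1$. For $n\in\N$, cover $E$ by balls $B(x_i,r_i)$ with $r_i\le1/n$ and $\sum_ir_i^{-p}\mu(B(x_i,2r_i))\le M$. Then $g_n:=\sup_ir_i^{-1}\chi_{B(x_i,2r_i)}$ satisfies $\int g_n^p\,d\mu\le M$. If $\gamma(a)\in B(x_i,r_i)$ and $1/n\le\ell_\gamma$, the integral of $g_n\circ\gamma$ over $I(a,r_i)$ is at least $1$ by \eqref{eq:I}. Hence $\liminf_n\int_\gamma g_n\,ds\ge m$ whenever $\gamma^{-1}(E)$ contains $m$ points. By Lemma \ref{lem:weak}, $\gamma\cap E$ is finite for $p$-a.e.\ $\gamma$.

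Let $p=1$ and $\eps>0$. The sets $F_m:=\{x\colon\diam f(B(x,1/m))\le\eps\}$ are closed and increase to $X$. With $F_0:=\emptyset$ and $E_m:=E\cap F_m\setminus F_{m-1}$, we have $\sum_m\coH^1(E_m)=\coH^1(E)$. Cover each $E_m$ by balls that meet it and have radii at most $\min\{\eps,1/(2m)\}$, so that the corresponding sum is at most $\coH^1(E_m)+2^{-m}$. Together these balls $B(x_i,r_i)$ cover $E$, and their images have diameter at most $\eps$. The function $g_\eps:=\eps\sum_ir_i^{-1}\chi_{B(x_i,2r_i)}$ has integral at most $\eps M$. By \eqref{eq:I},
\[
\cH^1_\infty(f(\gamma\cap E))\le\int_\gamma g_\eps\,ds\quad\text{whenever }\ell_\gamma\ge\eps .
\]
Let $\eps\to0$ and use (F2).
\end{proof}

\section{Preliminary results}\label{sec:prelim}

The following covering lemma is our substitute for doubling.

\begin{lemma}\label{lem:cover}
Let $A\subset X$, and let numbers $r_x>0$ and $0<l_x\le1$ be given for $x\in A$. Define $j(x)\in\mathbb Z$ by $2^{j(x)}\le l_x/r_x<2^{j(x)+1}$. Then there is an at most countable set $D\subset A$ such that:
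\begin{itemize}
\item[(i)] the balls $B(f(z),l_z/4)$, $z\in D$, are pairwise disjoint;
\item[(ii)] for each $j$, the balls $B(z,2r_z)$ with $z\in D$ and $j(z)=j$ are pairwise disjoint;
\item[(iii)] for each $x\in A$ there is $z\in D$ such that either $f(x)\in B(f(z),l_z)$, or $j(z)=j(x)$ and $B(x,r_x)\subset B(z,14r_z)$.
\end{itemize}
\end{lemma}
\begin{proof}
Say that $x,z\in A$ \emph{conflict} if at least one of the following holds:
\begin{itemize}
\item[(a)] $d_Y(f(x),f(z))<\frac12\max\{l_x,l_z\}$;
\item[(b)] $j(x)=j(z)$ and $B(x,2r_x)\cap B(z,2r_z)\ne\emptyset$.
\end{itemize}
Let $A_m:=\{x\in A\colon2^{-m-1}<l_x\le2^{-m}\}$ for $m\ge0$. Using Zorn's lemma, choose successively maximal sets $D_m\subset A_m$ such that no two distinct points of $D_0\cup\dots\cup D_m$ conflict. Then $D:=\bigcup_mD_m$ satisfies (i) and (ii). It is at most countable by (i) and separability.

By maximality, each $x\in A_m$ conflicts with some $z\in D_0\cup\dots\cup D_m$, possibly $z=x$. For this $z$ we have $l_x<2l_z$. In case (a) it follows that $f(x)\in B(f(z),l_z)$. In case (b), with $j=j(x)$, we get $r_x\le2^{-j}l_x<2^{1-j}l_z<4r_z$. Hence $B(x,r_x)\subset B(z,3r_x+2r_z)\subset B(z,14r_z)$.
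\end{proof}

We turn to single curves. The first lemma is well known, see for example \cite[Lemma 4.9]{LZ}.

\begin{lemma}\label{lem:lip}
Let $\gamma$ be a curve and let $N\subset[0,\ell_\gamma]$ with $|N|=0$. If $\lip_f<\infty$ on $\gamma(N)$, then $\cH^1(f(\gamma(N)))=0$.
\end{lemma}
\begin{proof}
We may assume that $\lip_f<k$ on $\gamma(N)$. Let $U\supset N$ be open. By \eqref{eq:I}, each $a\in N$ has an interval $I=I(a,r_a)\subset U$ with $\diam f(\gamma(I))\le2k|I|$. Besicovitch's theorem gives $\cH^1_\infty(f(\gamma(N)))\le2kN_0|U|$, and $|U|$ can be made arbitrarily small.
\end{proof}

Under our hypotheses $\lip_f$ is not known to be integrable, so we do not know in advance that $f\circ\gamma$ has a speed. We use the following notion instead. Testing a map on fragments of curves in this way is a familiar idea, see for instance \cite{BES}.

\begin{definition}
Let $s>0$ and $u\colon[0,\ell]\to Y$. A Borel set $F\subset[0,\ell]$ is \emph{$s$-expanding} for $u$ if
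\[
d_Y(u(a),u(b))\ge s|a-b|\quad\text{for all }a,b\in F.
\]
A Borel set $A\subset X$ is \emph{$s$-slow} if, for every curve $\gamma$, every set $F\subset\gamma^{-1}(A)$ that is $s$-expanding for $f\circ\gamma$ has $|F|=0$.
\end{definition}

Borel subsets and countable unions of $s$-slow sets are $s$-slow. Moreover,
\begin{equation}\label{eq:lipslow}
\{\lip_f<s\}\ \text{ is $s$-slow}.
\end{equation}
Indeed, let $a$ be a density point of an $s$-expanding set $F$, and let $\eps>0$. For all small $r$ there is $b\in F$ with $(1-\eps)r<|a-b|<r$. It follows that $\lip_f(\gamma(a))\ge s$.

The next lemma is a variant of a classical criterion for absolute continuity, compare \cite[Chapter IX, \S7]{Sa}.

\begin{lemma}\label{lem:curve}
Let $u\colon[0,\ell]\to Y$ be continuous, and suppose that $u$ maps null sets to $\cH^1$-null sets. Let $T\subset[0,\ell]$ be a Borel set with $\cH^1(u([0,\ell]\setminus T))=0$, and let $\varphi\colon T\to[0,\infty]$ be Borel. Suppose that for each rational $s>0$, all $s$-expanding subsets of $\{a\in T\colon\varphi(a)<s\}$ are null. Then
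\[
d_Y(u(0),u(\ell))\le\int_T\varphi(a)\,da .
\]
\end{lemma}
\begin{proof}
Let $v(a):=d_Y(u(0),u(a))$, $M(a):=\max_{[0,a]}v$, and $C:=\{M=v\}$. The function $M$ is continuous and nondecreasing. Off the closed set $C$ it is locally constant, so it takes only countably many values there. Also
\begin{equation}\label{eq:M}
|M(a)-M(b)|\le d_Y(u(a),u(b))\quad\text{for }a,b\in C.
\end{equation}
Hence $M$ maps null sets to null sets, and so it is absolutely continuous. The image under $M$ of the complement of $C\cap T$ is also null. Thus $M'=0$ a.e.\ outside $C\cap T$.

Suppose that $M'>\varphi$ on a subset of $C\cap T$ of positive measure. Then there are a rational $s>0$, a number $\delta>0$, and a Borel set $F\subset C\cap T$ with $|F|>0$ and $\diam F<\delta$, such that each $a\in F$ satisfies $\varphi(a)<s$ and $|M(b)-M(a)|\ge s|b-a|$ for $|b-a|<\delta$. By \eqref{eq:M}, $F$ is $s$-expanding, contrary to the hypothesis. Therefore $v(\ell)\le M(\ell)=\int_{C\cap T}M'\le\int_T\varphi$.
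\end{proof}

Finally we quote three results.

\begin{theorem}[{\cite[Theorem 1.2]{Hei}}]\label{thm:5r}
Every family of closed balls with bounded radii in a metric space has a disjoint subfamily such that each ball of the family meets a ball of the subfamily with at least half its radius.
\end{theorem}

\begin{theorem}[Koml\'os \cite{Ko}]\label{thm:Komlos}
Every bounded sequence in $L^1$ of a finite measure has a subsequence whose arithmetic means converge almost everywhere.
\end{theorem}

\begin{proposition}[{\cite[Proposition 4.11]{LZ}}]\label{prop:PI}
Let $1\le p<q<\infty$, and let $X$ be an open subset of a proper space with a doubling measure and a $(1,p)$-Poincar\'e inequality. A continuous map $X\to Y$ that has a $p$-weak upper gradient in $L^q(X)$ belongs to $D^q(X;Y)$.
\end{proposition}

\section{Proofs of the main results}\label{sec:proofs}

The two propositions of this section carry out the two steps described in the introduction.

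\begin{proposition}\label{prop:N}
Assume {\rm(1)}, and let $S:=\{x\in X\setminus E\colon\lip_f(x)=\infty\}$. Then $\cH^1(f(\gamma\cap S))=0$ for $p$-a.e.\ curve $\gamma$.
\end{proposition}
\begin{proof}
Fix $k\in\N$ and an open set $W\subset Y$ with $\nu(W)<\infty$. Put $q:=\max\{p,1+1/k\}$. Let $A$ consist of those $x\in S\cap f^{-1}(W)$ for which $q\le Q(x)\le k$, $\hh_f(x)<k$, and
\begin{equation}\label{eq:k}
\mu(B(x,r))\le kr^{Q(x)},\quad\nu(B(f(x),r))\ge k^{-1}r^{Q(x)}\quad\text{for }0<r\le1/k .
\end{equation}
Countably many such sets cover $S$. By (F1), it suffices to prove that $\cH^1_\infty(f(\gamma\cap A))=0$ for $q$-a.e.\ $\gamma$.

Let $n\ge k$. At each $x\in A$ choose a scale $(r'_x,r_x,l_x,L_x)$ of distortion less than $k$ and size less than $1/(14n)$. Take it so small that $B(f(x),l_x)\subset W$ and $L_x/r_x'\ge kn$, which is possible since $\lip_f(x)=\infty$. Then
\begin{equation}\label{eq:slope}
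kn\le L_x/r'_x<k\,l_x/r_x .
\end{equation}
Let $j(\cdot)$ and $D$ be given by Lemma \ref{lem:cover}, and define
\[
U_j:=\bigcup_{z\in D,\ j(z)=j}B(z,14r_z),\qquad g_n:=\sum_j2^j\chi_{U_j}.
\]

\emph{The norm of $g_n$.} Summing a geometric series gives $g_n\le2\sup_j2^j\chi_{U_j}$. We have $l_z/r_z>1$ and $q\le Q(z)\le k$. So \eqref{eq:k} and Lemma \ref{lem:cover}(i) yield
\begin{align*}
\int_Xg_n^q\,d\mu
&\le2^q\sum_{z\in D}\Big(\frac{l_z}{r_z}\Big)^{Q(z)}\mu(B(z,14r_z))
\le2^qk\sum_{z\in D}(14l_z)^{Q(z)}\\
&\le2^qk^2\,56^k\sum_{z\in D}\nu(B(f(z),l_z/4))
\le2^qk^2\,56^k\,\nu(W).
\end{align*}
This bound does not depend on $n$. By \eqref{eq:slope}, $g_n\ge n/2$ wherever $g_n>0$. Hence $\mu(\{g_n>0\})\to0$.

\emph{The integral of $g_n$ along a curve.} Let $\ell_\gamma\ge1/n$. Let $A_1$ be the set of $x\in A$ with $f(x)\in\bigcup_{z\in D}B(f(z),l_z)$, and let $A_2:=A\setminus A_1$.

Denote by $D_\gamma$ the set of $z\in D$ for which $\gamma$ meets $B(z,r_z)$. Since $B(f(z),l_z)\subset f(B(z,r_z))$, the balls $B(f(z),l_z)$ with $z\in D_\gamma$ cover $f(\gamma\cap A_1)$. By \eqref{eq:I}, $\gamma$ spends time at least $r_z$ in $B(z,2r_z)$ for each $z\in D_\gamma$. Using Lemma \ref{lem:cover}(ii), we get
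\begin{align*}
\cH^1_\infty(f(\gamma\cap A_1))\le\sum_{z\in D_\gamma}2l_z
&\le\sum_j2^{j+2}\sum_{z\in D_\gamma,\ j(z)=j}\int_\gamma\chi_{B(z,2r_z)}\,ds\\
&\le4\int_\gamma g_n\,ds .
\end{align*}

Now let $x=\gamma(a)\in A_2$ and $I:=I(a,r'_x)$. By Lemma \ref{lem:cover}(iii) we have $\gamma(I)\subset B(x,r_x')\subset U_{j(x)}$. So \eqref{eq:slope} and \eqref{eq:I} give
\[
\diam f(\gamma(I))\le2L_x\le4k\,2^{j(x)}r'_x\le4k\int_Ig_n\circ\gamma .
\]
Apply Besicovitch's theorem to these intervals and add the estimate for $A_1$. This gives
\[
\cH^1_\infty(f(\gamma\cap A))\le4(1+kN_0)\int_\gamma g_n\,ds .
\]
The left side does not depend on $n$. By Lemma \ref{lem:weak}, it vanishes for $q$-a.e.\ $\gamma$.
\end{proof}

\begin{proposition}\label{prop:slow}
Assume {\rm(1)}, and let $X_0\subset X\setminus E$ be a Borel set on which $Q(\cdot)$ is Borel. Let $g$ be as in \eqref{eq:g}, and let $s>0$. Then $\{x\in X_0\colon g(x)<s\}$ is the union of an $s$-slow set and a $\mu$-null Borel set.
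\end{proposition}
\begin{proof}
The measure $\mu$ is $\sigma$-finite, and countable unions of $s$-slow sets are $s$-slow. By exhaustion, it suffices to show that each Borel set $A\subset\{x\in X_0\colon g(x)<s\}$ with $0<\mu(A)<\infty$ has an $s$-slow subset of positive measure. In doing so we may replace $A$ by any Borel subset of positive measure. By \eqref{eq:lipslow}, we may assume that $\lip_f\ge s$ on $A$.

\emph{Step 1: fixing the parameters.} Let $x\in A$. Since $g(x)<s$, the definition of $\Phi_{Q(x)}$ provides positive rational numbers $H,J,t,\beta$ and $k\in\N$ such that
\begin{equation}\label{eq:freeze}
\begin{gathered}
\hh_f(x)<H,\qquad J_f(x)<J,\qquad Q(x)\le k,\\
R(x)\Big(\frac{H+t}{s}\Big)^{Q(x)}J<\beta<1+t .
\end{gathered}
\end{equation}
Shrinking $A$, we may assume that the same numbers work at all $x\in A$, and that the singular part of $\nu\circ f$ vanishes on $A$. Then $\nu(f(A))<J\mu(A)$. Choose an open set $W\supset f(A)$ with
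\begin{equation}\label{eq:W}
\nu(W)<J\mu(A).
\end{equation}

Write $V(x,\sigma):=f^{-1}(\overline B(f(x),s\sigma))$. For each $x\in A$ there are arbitrarily small $\sigma>0$ with
\begin{equation}\label{eq:V}
V(x,\sigma)\subset B(x,H\sigma).
\end{equation}
To see this, pick $0<\lambda<1$ with $\hh_f(x)<\lambda^2H$. Take a scale $(r',r,l,L)$ at $x$ of distortion less than $\lambda^2H$, so small that $L\ge\lambda sr'$. Then $r<\lambda Hl/s$, and $\sigma:=\lambda l/s$ satisfies \eqref{eq:V}.

For every $c>0$, the definition of $R$ gives
\[
\limsup_{\sigma\to0}\frac{\mu(B(x,c\sigma))}{\nu(B(f(x),s\sigma))}\le R(x)\Big(\frac cs\Big)^{Q(x)}.
\]
So by \eqref{eq:freeze}, for all small $\sigma$ we have $\overline B(f(x),s\sigma)\subset W$ and
\begin{align}
\mu(B(x,(H+t)\sigma))&\le\beta J^{-1}\,\nu(B(f(x),s\sigma)),\label{eq:m1}\\
\mu(B(x,3H\sigma))&\le3^k\beta J^{-1}\,\nu(B(f(x),s\sigma)).\label{eq:m2}
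\end{align}

\emph{Step 2: covering $A$.} Fix $n\in\N$. Apply Theorem \ref{thm:5r} to the family of all balls $\overline B(f(x),s\sigma)\subset W$ with $x\in A$ and $\sigma<1/n$ for which \eqref{eq:V}--\eqref{eq:m2} hold. We obtain disjoint balls $\overline B(f(x_i),s\sigma_i)$, at most countably many by separability. Put $V_i:=V(x_i,\sigma_i)$. We claim that
\begin{equation}\label{eq:Vitali}
\mu\Big(A\setminus\bigcup_iV_i\Big)=0 .
\end{equation}
Let $x\in A\setminus\bigcup_iV_i$ and $m\in\N$. Some ball $\overline B(f(x),s\sigma)$ of the family misses the first $m$ selected balls. So it meets a selected ball with $i>m$ and $\sigma\le2\sigma_i$. As $f$ is onto, $V(x,\sigma)$ meets $V_i$, and \eqref{eq:V} gives $x\in B(x_i,3H\sigma_i)$. Thus $x$ lies in infinitely many of the balls $B(x_i,3H\sigma_i)$. By \eqref{eq:m2} their measures have a finite sum, and \eqref{eq:Vitali} follows.

Define
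\[
G_n:=\sum_i\chi_{B(x_i,(H+t)\sigma_i)} .
\]
By \eqref{eq:m1} and \eqref{eq:W},
\begin{equation}\label{eq:Gupper}
\int_XG_n\,d\mu\le\beta J^{-1}\nu(W)\le\beta\mu(A).
\end{equation}
Let $A_0$ be the set of points of $A$ that belong to $\bigcup_iV_i$ for every $n$. It is a Borel set of full measure in $A$.

\emph{Step 3: a lower bound on curves.} Let $\gamma$ be any curve, and let $F\subset\gamma^{-1}(A_0)$ be compact and $s$-expanding for $f\circ\gamma$. We show that
\begin{equation}\label{eq:Glower}
\liminf_{n\to\infty}\int_FG_n\circ\gamma\ge(1+t)|F| .
\end{equation}
Let $0<\eps<t$. By the Lebesgue density theorem, there are $\delta>0$ and a Borel set $F'\subset F$ with $|F'|\ge|F|-\eps$ such that
\begin{equation}\label{eq:dens}
\big|[a-(2+t)\sigma,\,a+(2+t)\sigma]\setminus F\big|\le2\eps\sigma
\quad\text{for }a\in F',\ 0<\sigma<\delta .
\end{equation}
Fix $n>1/\delta$, and consider those indices $i$ for which the compact set $F_i:=F\cap\gamma^{-1}(V_i)$ meets $F'$. These sets cover $F'$. Since $F$ is $s$-expanding and $\diam f(V_i)\le2s\sigma_i$, we have
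\[
|F_i|\le\diam F_i\le2\sigma_i .
\]
Let $P_i\subset\R$ be the closed $t\sigma_i$-neighborhood of $F_i$. It contains $F_i$ and an interval of length $t\sigma_i$ on either side of it, so $|P_i|\ge|F_i|+2t\sigma_i$. It also lies within distance $(2+t)\sigma_i$ of a point of $F'$. By \eqref{eq:dens},
\[
|P_i\cap F|\ge|F_i|+2(t-\eps)\sigma_i\ge(1+t-\eps)|F_i| .
\]
As $\gamma$ is $1$-Lipschitz, \eqref{eq:V} gives $\gamma(P_i\cap F)\subset B(x_i,(H+t)\sigma_i)$. Summing over $i$, we obtain $\int_FG_n\circ\gamma\ge(1+t-\eps)|F'|$. Letting $n\to\infty$ and then $\eps\to0$ proves \eqref{eq:Glower}.

\emph{Step 4: the slow set.} By \eqref{eq:Gupper} and Theorem \ref{thm:Komlos}, the arithmetic means $\overline G_m$ of some subsequence of $(G_n)$ converge a.e.\ on $A$ to a function $G$. Fatou's lemma gives $\int_AG\,d\mu\le\beta\mu(A)$, so $G\le\beta$ on a subset of $A$ of positive measure. Fix $\beta'$ with $\beta<\beta'<1+t$. For some $m_0$, the Borel set
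\[
A':=\{x\in A_0\colon\overline G_m(x)\le\beta'\text{ for all }m\ge m_0\}
\]
has positive measure. Let $\gamma$ be a curve, and let $F\subset\gamma^{-1}(A')$ be compact and $s$-expanding for $f\circ\gamma$. The bound \eqref{eq:Glower} passes to the means, so
\[
(1+t)|F|\le\liminf_{m\to\infty}\int_F\overline G_m\circ\gamma\le\beta'|F| .
\]
Thus $|F|=0$. By inner regularity of Lebesgue measure, $A'$ is $s$-slow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The last sentence of (2) is Proposition \ref{prop:E}. Choose a Borel set $X_0$ of full measure in $X\setminus E$ on which $Q(\cdot)$ is Borel. By Proposition \ref{prop:slow}, there is a $\mu$-null Borel set $N\supset X\setminus(E\cup X_0)$ such that $\{x\in X_0\setminus N\colon g(x)<s\}$ is $s$-slow for every rational $s>0$. By (F1), (2) and Proposition \ref{prop:N}, $p$-a.e.\ curve $\gamma$ satisfies
\[
|\gamma^{-1}(N)|=0\qquad\text{and}\qquad\cH^1\big(f(\gamma\cap(E\cup S))\big)=0 .
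\]
Fix such a curve and let $u:=f\circ\gamma$. Since $\lip_f<\infty$ off $E\cup S$, Lemma \ref{lem:lip} shows that $u$ maps null sets to $\cH^1$-null sets. The complement of $T:=\gamma^{-1}(X_0\setminus N)$ lies in $\gamma^{-1}(E\cup N)$, so its image under $u$ is $\cH^1$-null. Lemma \ref{lem:curve} with $\varphi=g\circ\gamma$ now gives the upper gradient inequality on $\gamma$. Hence $g$ is a $p$-weak upper gradient of $f$.

Suppose next that $Q(\cdot)=Q$ a.e.\ and $K<\infty$. For Borel $\rho\ge0$ on $Y$, H\"older's inequality and \eqref{eq:J} give
\begin{equation}\label{eq:Holder}
\Big(\int_X(\rho\circ f)^pg^p\,d\mu\Big)^{Q/p}\le K\int_X(\rho\circ f)^QJ_f\,d\mu\le K\int_Y\rho^Q\,d\nu .
\end{equation}
Taking for $\rho$ the indicators of open sets of finite measure, we see that $g\in L^p_{\loc}(X)$. Now let $\rho$ be admissible for $f(\Gamma)$. By (F3), $\int_\gamma(\rho\circ f)g\,ds\ge\int_{f\circ\gamma}\rho\,ds\ge1$ for $p$-a.e.\ $\gamma\in\Gamma$. So \eqref{eq:Holder} implies \eqref{eq:mod}.
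\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Dp}]
Write $Q=Q(x)$ and $\kappa:=R\,\hh_f^{\,Q-1}$. By \eqref{eq:Phi} and the inequality $eQ\le e^Q$, we have $g\le e(\kappa J_f)^{1/Q}$ on $X\setminus E$. Under (3a), Young's inequality gives
\[
g^q\le e^q\Big(\frac{Q-q}{Q}\,\kappa^{q/(Q-q)}+J_f\Big).
\]
Under (3b), we have $g^q\le CJ_f^{q/Q}\le C(1+J_f)$ a.e.\ for some constant $C$. In both cases $g\in L^q(X)\subset L^p(X)$ by \eqref{eq:J}. The claims follow from Theorem \ref{thm:main} and Proposition \ref{prop:PI}.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:regular} and \ref{cor:two}]
In Corollary \ref{cor:regular}, the exceptional set is $\mu$-null and has $\sigma$-finite $\coH^p$-measure, and $R$ is locally bounded. By \eqref{eq:Phi} and \eqref{eq:hhat}, $R\,\Phi_Q(\hh_f)\in L^{p/(Q-p)}_{\loc}(X)$. So the function $g$ of Theorem \ref{thm:main} lies in $L^p_{\loc}(X)$, by H\"older's inequality.

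In Corollary \ref{cor:two}, \eqref{eq:hhat} gives $\hh_f\le H$ and $\hh_{f^{-1}}\le H$. Apply \eqref{eq:mod} to $f$ and to $f^{-1}$, with $p=Q$, $E=\emptyset$ and $R\le b/a$.
\end{proof}

\section{Examples}\label{sec:ex}

The first example proves Theorem \ref{thm:sharp}.

\begin{example}\label{ex:sharp}
Let $Q>1$ and $H\ge1$. Let $Z:=\{0,1\}^{\N}$, with the uniform product probability measure $m$. Let $n(z,z')$ be the length of the common initial segment of $z,z'\in Z$. Put $\lambda_n:=2^{-n/(Q-1)}$, so that a cylinder of length $n$ has measure $\lambda_n^{Q-1}$. Fix integers $0=n_0<n_1<\cdots$ and write $l_k:=\lambda_{n_k}$. Define two ultrametrics on $Z$ by setting, for $z\ne z'$,
\[
\delta_0(z,z'):=\lambda_{n(z,z')+1},\qquad
\delta(z,z'):=l_k\ \text{ if }n_k\le n(z,z')<n_{k+1}.
\]
Then $\delta_0\le\delta$. Let $X$ and $Y$ both be the set $[0,1]\times Z$, with $\mu=\nu=\frac12\mathcal L^1\times m$. The distances between $(a,z)$ and $(a',z')$ are
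\[
d:=\max\{|a-a'|,\delta\}+(H-1)\delta,\qquad d_Y:=\max\{|a-a'|,\delta_0\}.
\]
The identity $f\colon X\to Y$ is a $1$-Lipschitz homeomorphism of compact spaces, and $J_f=1$.

\emph{Dilatation.} We have $L_f(x,r)\le r$. If $d_Y<l_k$, then $n(z,z')\ge n_k$, so $\delta\le l_k$ and $d\le Hl_k$. Hence $l_f(x,r)\ge l_k$ for all $r>Hl_k$, and $h_f\le H$ everywhere.

\emph{Densities.} For $\lambda_{n+1}<r\le\lambda_n$, an open $\delta_0$-ball of radius $r$ is a cylinder of length $n$. Thus $Y$ is Ahlfors $Q$-regular, and $\underline\theta=1$ on $(0,1)\times Z$.

In $X$, let $Hl_k<r\le Hl_{k-1}$ and write $r=(H+t)l_k$ with $t>0$. Every point of $B(x,r)$ has $\delta\le l_k$. Those with $\delta=l_k$ have $|a-a'|<(1+t)l_k$. The others have $\delta\le l_{k+1}$ and $|a-a'|<r$. Therefore
\[
\frac{\mu(B(x,r))}{r^Q}\le\frac{(1+t)l_k^Q+r\,l_{k+1}^{Q-1}}{r^Q}
\le\frac{1+t}{(H+t)^Q}+2^{n_k-n_{k+1}} .
\]
So (1) holds with $E=\emptyset$, and on $(0,1)\times Z$ we have
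\begin{equation}\label{eq:Rex}
R\le\frac1{\Phi_Q(H)}+\limsup_{k\to\infty}2^{n_k-n_{k+1}} .
\end{equation}

\emph{Conclusion.} The segments $[0,1]\times\{z\}$ are isometric to $[0,1]$ in both metrics. By Fubini's theorem, $g_f=1$ a.e.\ for every $p$, and the family $\Gamma$ of these segments has $\Mod_p(\Gamma)=\Mod_Q(f(\Gamma))=1/2$.

Take $n_k=k^2$. Theorem \ref{thm:main} and \eqref{eq:Rex} give
\[
1=g_f^Q\le R\,\Phi_Q(\hh_f)\le R\,\Phi_Q(H)\le1\quad\text{a.e.}
\]
So equality holds throughout, and $\hh_f=H$ a.e. Moreover $K=(1/2)^{(Q-p)/p}$, and \eqref{eq:mod} is an equality for $\Gamma$.

Take instead $n_k=kN$. Then $d$ and $d_Y$ are comparable, so $X$ is Ahlfors $Q$-regular as well. By \eqref{eq:Rex}, $R\,\Phi_Q(H)J_f\le1+2^{-N}\Phi_Q(H)$ a.e. Choosing $N$ large completes the proof of Theorem \ref{thm:sharp}.
\end{example}

For constant $Q$ and $q=p$, the integrability conditions of Corollary \ref{cor:Dp} cannot be weakened.

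\begin{example}
Let $Q>1$ and $1\le p\le Q$. Let $H_k\ge1$ and $m_k>0$ with $\sum_km_k<\infty$. Suppose that a function taking the values $H_k^{Q-1}$ on disjoint sets of measures $m_k$ is not in $L^{p/(Q-p)}$. Put $K_k:=\Phi_Q(H_k)$. By \eqref{eq:Phi} and the converse of H\"older's inequality, there are $J_k>0$ with
\[
\sum_km_kJ_k<\infty\qquad\text{and}\qquad\sum_km_ks_k^p=\infty,\quad\text{where }s_k:=(K_kJ_k)^{1/Q}.
\]
Consider the metrics and measures of Example \ref{ex:sharp}, in the extremal case and with $H=H_k$, on a set $(0,a_k)\times Z$. Let $X_k$ be this set with $d$ and $K_k\mu$, where $a_k$ is chosen to make the total mass $m_k$. Let $Y_k$ be the same set with $s_kd_Y$ and $s_k^Q\nu$. Form the disjoint unions $X$ and $Y$, truncating all distances at $1$ and placing different pieces at distance $1$.

Both spaces have finite measure, and the identity satisfies (1) with $E=\emptyset$. Almost everywhere on $X_k$ it has $R=1$, $\hh_f=H_k$, $J_f=J_k$ and $g_f=s_k$. Hence $f\notin D^p(X;Y)$.
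\end{example}

The exponent in Corollary \ref{cor:regular} is sharp already in $\R^n$, as maps of the familiar radial and spiral type show.

\begin{example}
Let $1\le p<n$ and $0<s<p(n-1)/(n-p)$. Let $r_k:=2^{-k}$ for $k\ge1$, and take $0<\alpha\le1$, $0<\eps_k\le1/2$ and $N_k\in\N$, to be chosen below. On $[r_k,2r_k]$, let $\phi$ and $\psi$ be piecewise linear with nodes $r_k$, $(1+\eps_k)r_k$, $2r_k$. At these nodes $\phi$ has the values $r_k^\alpha$, $2^{\alpha/2}r_k^\alpha$, $2^\alpha r_k^\alpha$, and $\psi$ has the values $0$, $2\pi N_k$, $2\pi N_k$. Let $O_\psi$ be the rotation by the angle $\psi$ in the first two coordinates. Then
\[
f(x):=\phi(|x|)\,O_{\psi(|x|)}\frac{x}{|x|},\qquad f(0):=0,
\]
is a homeomorphism of the unit ball. It is locally bi-Lipschitz off the origin, so $h_f<\infty$ there.

Outside the shells $T_k:=\{r_k\le|x|\le(1+\eps_k)r_k\}$, the function $h_f$ is essentially bounded. Inside $T_k$ we have $|Df|\lesssim N_kr_k^{\alpha-1}/\eps_k$, with comparability on a fixed portion of $T_k$, and $|(Df)^{-1}|\lesssim N_kr_k^{1-\alpha}$. The implied constants do not depend on $k$. Therefore
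\[
\int_{T_k}|Df|^p\gtrsim N_k^p\eps_k^{1-p}r_k^{n-p+\alpha p},\qquad
\int_{T_k}h_f^s\lesssim N_k^{2s}\eps_k^{1-s}r_k^n .
\]
If $p>1$, choose $\alpha$ so small that $(s-1)(n-p+\alpha p)<n(p-1)$, and take $N_k=1$ and $\eps_k=\frac12r_k^{(n-p+\alpha p)/(p-1)}$. If $p=1$, then $s<1$, and we take $\alpha=1$, $N_k=r_k^{-n}$, and $\eps_k$ so small that $N_k^{2s}\eps_k^{1-s}\le1$. In both cases $h_f\in L^s$, while $|Df|^p$ is not integrable near the origin.
\end{example}

The condition $Q(x)\ge p$ cannot be relaxed, even on a null set. The construction is in the spirit of \cite{KW}.

\begin{example}
Let $1<D<p\le2$, and choose $0<\alpha<1$ with $D-1<(p-1)(1-\alpha)$. Let $C\subset[0,1]$ be the symmetric Cantor set with ratio $\lambda:=2^{-1/\alpha}$, and let $c$ be its Cantor function. Put $\Delta(x_1):=\dist(x_1,C)$ and
\[
X:=\{x\in[0,1]\times\R\colon|x_2|\le\Delta(x_1)\},\qquad d\mu:=\Delta^{D-2}\,d\mathcal L^2 .
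\]
We identify $C$ with $C\times\{0\}$. Let $f(x):=(x_1+c(x_1),x_2)$ and $Y:=f(X)$. Both spaces carry the Euclidean metric, and $\nu:=f_*\mu+\cH^1|_{f(C)}$. Let $E$ be the countable set of endpoints of the construction intervals.

Off $C$, the map $f$ is locally a measure preserving translation. There we take $Q(x)=2$, and $R=h_f=J_f=1$. For $x\in C\setminus E$ we take $Q(x)=D$. At such a point $\mu(B(x,r))\le4r^D$ and $\nu(B(f(x),r))\gtrsim r$ for small $r$. Moreover, for infinitely many $n$ the point $x$ lies in one of the two middle intervals of generation $n+2$ inside its interval of generation $n$. For $r=2\lambda^n$ we then have $l_f(x,r)\ge2^{-n-2}$ and $L_f(x,r)\lesssim2^{-n}$, so $h_f(x)<\infty$. Thus (1) and (2) hold, except that $Q(x)=D<p$ on a null set, and $g=1$ a.e.

On each curve $\gamma_\tau\colon x_1\mapsto(x_1,\tau\Delta(x_1))$, $|\tau|\le1$, the map $f$ fails to be absolutely continuous. If $\rho$ is admissible for these curves, then by Fubini's theorem and H\"older's inequality
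\[
2\le\int_{-1}^1\int_{\gamma_\tau}\rho\,ds\,d\tau\le\sqrt2\int_X\rho\,\Delta^{1-D}\,d\mu
\le\sqrt2\,\Vert\rho\Vert_{L^p(X)}\Big(2\int_0^1\Delta^{-\frac{D-1}{p-1}}\,dx_1\Big)^{\frac{p-1}p}.
\]
The last integral is finite by the choice of $\alpha$. So these curves have positive $p$-modulus, and $f\notin N^{1,p}_{\loc}(X;Y)$ by (F3). Read with $Q(\cdot)\equiv2$, the same example shows that it is not enough to assume $\overline\theta<\infty$ almost everywhere.
\end{example}

Two other hypotheses are known to be necessary. The singular quasisymmetric maps of Beurling--Ahlfors \cite{BA} rule out $Q=1$. The Poincar\'e inequality in Corollary \ref{cor:Dp} cannot be dropped, by Koskela--Wildrick \cite{KW}, and its exponent cannot be increased, by Esmayli--Koskela--Nguyen \cite{EKN}.

\end{document}
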